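\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sbar}{\bar s}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\title{Chemotaxis with logistic source:\\ the slow-diffusion limit beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann problem for
\begin{align*}
u_t&=\eps\Delta u-\na\cdot(u\na v)+\kappa u-\mu u^2,\\
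\tau v_t&=\Delta v-v+u
\end{align*}
as $\eps\to0$, at times after the solution of the limit problem has blown up. For every $\mu>0$ and $\tau\ge0$, in any smooth bounded domain of any dimension, solutions converge along subsequences, strongly and for all times, to a global weak solution of the problem with $\eps=0$. For $\tau=0$ and $\mu<1$, every blow-up is followed by the same law: the space-time measure of $\{u>\lambda\}$ behaves like $c\lambda^{-(2-\mu)/(1-\mu)}$, where $c>0$ is proportional to a dissipation that survives the limit. In the radial setting of Lankeit \cite{L15}, if $n\le4$ or $\mu>\frac{n-4}{n-2}$, the limit is unique and arbitrarily large densities are present at every time after blow-up.
\end{abstract}

\section{Introduction}

Cells that follow a chemical which they secrete themselves are commonly described by the system of Keller and Segel \cite{KS}. In two or more space dimensions its solutions can become infinite in finite time \cite{JL,HV,W13}, and this is usually read as aggregation. If birth and death are included, one arrives at
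\begin{align}\label{eq:eps}
u_t&=\eps\Delta u-\na\cdot(u\na v)+\kappa u-\mu u^2,\\
\tau v_t&=\Delta v-v+u,\notag\\
\partial_\nu u|_{\partial\Om}&=\partial_\nu v|_{\partial\Om}=0,\qquad u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0\notag
\end{align}
in a bounded domain $\Om\subset\R^n$. The quadratic death term works against aggregation. Solutions are global and bounded if $n\le2$ \cite{OTYM,TW}, if $\tau=0$ and $\mu>\frac{n-2}n$ \cite{TW}, and, in convex domains, if $\tau>0$ and $\mu>\frac n4$ \cite{W10,Jiang}. For weaker damping, blow-up has been found in close relatives of \eqref{eq:eps} \cite{Fuest,LWZ}, and global weak solutions have been constructed \cite{TW,L15b}. Even bounded solutions need not be dull: simulations show sharp peaks that keep merging and emerging \cite{PH}.

Rigorous evidence for such peaks comes from the regime of slow cell diffusion. Let $\tau=0$, $\mu<1$, and let $u_0$ be large in a suitable Lebesgue norm. Winkler \cite{W14} proved for $n=1$, and Lankeit \cite{L15} for radial solutions in balls, that $u$ then passes any prescribed level at some point and some time, provided $\eps$ is small. Kang and Stevens \cite{KSt} removed the symmetry assumption; a fully parabolic counterpart is in \cite{W17}. The results for $\tau=0$ rest on the blow-up of strong solutions of
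\begin{align}\label{eq:lim}
u_t&=-\na\cdot(u\na v)+\kappa u-\mu u^2,\\
\tau v_t&=\Delta v-v+u,\notag\\
\partial_\nu v|_{\partial\Om}&=0,\qquad u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0,\notag
\end{align}
and the analysis ends at the blow-up time. It therefore shows that some structure starts to form, but not which one. Do the peaks turn into point masses? Does the death term remove them at once, or do they stay? Does \eqref{eq:eps} have a limit at later times at all? We are not aware of earlier results on these questions, and they are the subject of this paper.

Since solutions of \eqref{eq:eps} need not be globally classical, we fix $\theta>n+2$ and allow an additional term $-\delta u^\theta$ in the first equation. We call $(\eps,\delta)\in(0,1]\times[0,1]$ \emph{admissible} if the classical solution $(u_{\eps,\delta},v_{\eps,\delta})$ of this problem is global. Every pair with $\delta>0$ is admissible. In the situations listed after \eqref{eq:eps} one may take $\delta=0$ throughout. The initial data are fixed, with
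\[
0\le u_0\in C(\Ombar),\quad u_0\not\equiv0,\qquad 0\le v_0\in C^2(\Ombar),\quad\partial_\nu v_0|_{\partial\Om}=0 .
\]
We write $Q_T=\Om\times(0,T)$. Weak solutions of \eqref{eq:lim} are introduced in Definition \ref{def:sol}.

\begin{theorem}\label{thm:limit}
Let $\Om\subset\R^n$, $n\ge1$, be a smooth bounded domain, and let $\tau\ge0$, $\kappa\ge0$, $\mu>0$. Every sequence of admissible pairs $(\eps_j,\delta_j)\to(0,0)$ has a subsequence along which, for all $T>0$,
\[
u_{\eps_j,\delta_j}\to u\ \text{ in }C([0,T];L^1(\Om))\cap L^2(Q_T),\qquad v_{\eps_j,\delta_j}\to v\ \text{ in }L^2((0,T);W^{1,2}(\Om)),
\]
where $(u,v)$ is a global weak solution of \eqref{eq:lim}.
\end{theorem}

So \eqref{eq:lim} is globally solvable however weak the damping, no point masses form, and the mass balance holds through and after blow-up. No relation between $\eps_j$ and $\delta_j$ is required. By a diagonal argument, the $L^2$-convergence therefore extends to weak solutions of \eqref{eq:eps} that are obtained as $L^2$-limits for $\delta\to0$, as in \cite{L15b}.

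The next theorem describes what the peaks become. For a weak solution put
\[
T_*:=\sup\{T>0:\ u\in L^\infty(Q_T)\}\qquad(\sup\emptyset:=0),\qquad\text{and for $\mu<1$ let}\quad p:=\frac1{1-\mu}.
\]

\begin{theorem}\label{thm:law}
Let $\tau=0$, $\kappa\ge0$, $\mu\in(0,1)$, and let $(u,v)$ be any global weak solution of \eqref{eq:lim}. There is a nonnegative Radon measure $\cE$ on $\Ombar\times[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $\lambda^{p+1}\one_{\{u>\lambda\}}\wsto\frac p{p+1}\,\cE$ as $\lambda\to\infty$.
\item[(ii)] For $0\le t_1<t_2\le\infty$, the measure $\cE$ vanishes on $\Ombar\times(t_1,t_2)$ if and only if $u$ is bounded in $\Om\times(t_1,t_3)$ for every $t_3<t_2$.
\item[(iii)] If $u$ is the limit of $u_j=u_{\eps_j,\delta_j}$ as in Theorem \ref{thm:limit}, then
\[
p(p-1)\eps_j u_j^{p-2}|\na u_j|^2+p\,\delta_ju_j^{p+\theta-1}\wsto\cE .
\]
\end{enumerate}
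In particular, for all but countably many $T>T_*$ there is $c_T\in(0,\infty)$ such that
\begin{equation}\label{eq:tail}
\big|\{(x,t)\in Q_T:\ u(x,t)>\lambda\}\big|\sim c_T\,\lambda^{-\frac{2-\mu}{1-\mu}}\qquad\text{as }\lambda\to\infty.
\end{equation}
\end{theorem}

The exponent in \eqref{eq:tail} does not depend on the dimension, the domain, the data or the shape of the singularity. By (ii) and (iii), a blow-up is always followed by a dissipation that does not disappear with $\eps$. The largeness condition of \cite{L15} implies $T_*<\infty$ for every weak solution; see Lemma \ref{lem:Y}.

In the setting of \cite{W14,L15} the limit can be identified, and the peaks turn out to be permanent.

\begin{theorem}\label{thm:radial}
Let $\Om$ be a ball, $u_0$ radial, $\tau=0$, $\kappa\ge0$ and $\mu\in(0,1)$. If $n\ge5$, assume $\mu>\frac{n-4}{n-2}$. Then \eqref{eq:lim} has exactly one radial global weak solution, and the convergence in Theorem \ref{thm:limit} holds for the whole family of admissible pairs. Moreover, $u(\cdot,t)\notin L^\infty(\Om)$ for every $t\ge T_*$. If $T_*<T<\infty$, then
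\[
\inf_{T_*\le t\le T}\|u_{\eps,\delta}(\cdot,t)\|_{L^\infty(\Om)}\to\infty\qquad\text{as }(\eps,\delta)\to(0,0).
\]
\end{theorem}

By reflection this covers arbitrary data on an interval. Finally, neither symmetry nor largeness is needed if part of the habitat is initially empty.

\begin{theorem}\label{thm:vacuum}
Let $\tau=0$, $\kappa>0$, $\mu>0$, and let $u_0$ vanish on a set of positive measure. Then every global weak solution of \eqref{eq:lim} satisfies $\io u(\cdot,t)\to0$ as $t\to\infty$. If $\mu\le1$, then for every $t_0\ge0$
\[
\sup_{t>t_0}\|u_{\eps,\delta}(\cdot,t)\|_{L^\infty(\Om)}\to\infty\qquad\text{as }(\eps,\delta)\to(0,0).
\]
If $\mu<1$, then $T_*<\infty$, and $\cE(\Ombar\times(t_0,\infty))>0$ for every $t_0\geq0$.
\end{theorem}

For $\mu>1$ the comparison principle gives a bound independent of $\eps$ \cite{L15}. Hence for $\kappa>0$ such a threshold exists for all data exactly if $\mu>1$. The extinction in Theorem \ref{thm:vacuum} shows that the limits $\eps\to0$ and $t\to\infty$ do not commute, since for $\mu>2$ solutions of \eqref{eq:eps} with $\tau=0$ tend to $\kappa/\mu$ \cite{TW}.

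After blow-up the gradient estimates of \cite{W14,L15} are not available. We use the renormalization technique of DiPerna and Lions \cite{DL} instead, and follow the propagation of oscillations as Lions did for compressible fluids \cite{Lions}. Here attraction amplifies oscillations, at a rate proportional to the unbounded function $u$. Two effects of the death term make up for this: it absorbs oscillations of large amplitude, and it makes the amplification rate integrable with respect to the population. A logarithmic functional, in the spirit of \cite{CDL,BJ}, then shows that oscillations never start.

The closest relatives of our results concern other equations. If $n=1$, $\tau=\kappa=0$, $\mu=\frac12$ and the term $-v$ is dropped, then $v_x$ solves the Hunter--Saxton equation. Its dissipative solutions are studied in \cite{ZZ,BC,Daf}, and a vanishing viscosity limit for the Camassa--Holm equation in \cite{XZ}. Our use of characteristics follows \cite{Daf}. Perthame and Dalibard \cite{PD} treat a hyperbolic chemotaxis model in which the density is bounded a priori. The measure $\cE$ is an analogue of the dissipation measure of Duchon and Robert \cite{DR}.

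We do not prove uniqueness without symmetry, nor for $n\ge5$ and $\mu\le\frac{n-4}{n-2}$. We also make no claim about the limit $t\to\infty$ at fixed $\eps$.

Section \ref{sec:prelim} collects tools. Section \ref{sec:eps} deals with $\eps>0$ and contains the compactness argument (Lemma \ref{lem:osc}). Section \ref{sec:lim} is devoted to \eqref{eq:lim}, and the theorems are proved in Section \ref{sec:proofs}. Throughout, $\Om$ is smooth, bounded and connected, $\|\cdot\|_r$ is the norm of $L^r(\Om)$, and $c,C$ are positive constants that do not depend on $\eps$ or $\delta$.

\section{Preliminaries: The elliptic equation and a chain rule}\label{sec:prelim}

Let $Kf$ denote the solution of $-\Delta v+v=f$ in $\Om$, $\partial_\nu v|_{\partial\Om}=0$.

\begin{lemma}\label{lem:K}
The operator $K$ is symmetric, and $\|Kf\|_r\le\|f\|_r$ for $r\in[1,\infty]$. If $f\ge0$, then $Kf\ge c\io f$. For $r\in(1,\infty)$ and $\eta>0$,
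\[
\|Kf\|_{W^{2,r}(\Om)}\le C\|f\|_r\qquad\text{and}\qquad\|Kf\|_r\le\eta\|f\|_r+C_\eta\|f\|_1 .
\]
\end{lemma}
\begin{proof}
We have $K=\int_0^\infty e^{-t}e^{t\Delta}dt$, and the Neumann heat kernel has a positive lower bound for $t\in[1,2]$. This gives the first three claims. The fourth is elliptic regularity, and the last follows from it by Ehrling's lemma.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $q>1$, let $I$ be a bounded interval, $0\le u\in L^\infty(I;L^q(\Om))\cap L^{q+1}(\Om\times I)$ and $v=Ku$. Then $v$ and $\na v$ belong to $L^r(\Om\times I)$ for $r=(q+1)\frac{n+1}n$, with bounds in terms of the two norms of $u$. In particular,
\[
u^{q+\frac1{n+1}}\,(v+|\na v|)\in L^1(\Om\times I).
\]
\end{lemma}
\begin{proof}
Let $\vartheta=\frac n{n+1}$ and $\frac1\rho=\frac{1-\vartheta}q+\frac\vartheta{q+1}$. Then $\frac1\rho-\frac1r=\frac{1-\vartheta}q<\frac1n$, so that
\[
\|v\|_{W^{1,r}(\Om)}\le C\|u\|_\rho\le C\|u\|_q^{1-\vartheta}\|u\|_{q+1}^{\vartheta}.
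\]
Take the $r$-th power, note that $\vartheta r=q+1$, and integrate in time. The last claim is H\"older's inequality.
\end{proof}

Now let $v\in L^2((0,T);W^{2,2}(\Om))$ with $\partial_\nu v|_{\partial\Om}=0$ be given, and write $\cT f=f_t+\na\cdot(f\na v)$. For $f\in L^2(Q_T)$ and $h\in L^1(Q_T)$ we say that $\cT f=h$ \emph{with initial value} $f_0\in L^2(\Om)$ if
\[
-\int_0^T\!\!\io f\,(\varphi_t+\na v\cdot\na\varphi)-\io f_0\,\varphi(\cdot,0)=\int_0^T\!\!\io h\varphi
\]
for all Lipschitz functions $\varphi$ on $\overline{Q_T}$ that vanish at $t=T$. Inequalities are defined in the same way with $\varphi\ge0$.

\begin{lemma}\label{lem:chain}
Let $f=(f_1,f_2)$ have nonnegative components with $\cT f_1=h_1$ and $\cT f_2\le h_2$, and let its initial value $f_0$ have nonnegative components. Let $F\in C^1([0,\infty)^2)$ have a bounded gradient and satisfy $\partial_2F\ge0$. Then
\[
\cT F(f)\le\na F(f)\cdot(h_1,h_2)+\big(F(f)-f\cdot\na F(f)\big)\Delta v
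\]
with initial value $F(f_0)$. Equality holds if $F$ does not depend on its second argument. Moreover, $f_1\in C([0,T];L^1(\Om))$.
\end{lemma}
\begin{proof}
This is the renormalization theorem of \cite{DL}; we recall the argument and treat the boundary. Let the superscript $\eta$ denote mollification in $x$. Since $f_i\in L^2(Q_T)$ and $\na v\in L^2((0,T);W^{1,2}(\Om))$, the commutator lemma \cite[Lemma II.1]{DL} gives $\cT f_i^\eta\le h_i^\eta+r_i^\eta$ away from $\partial\Om$, with equality for $i=1$, where $r_i^\eta\to0$ in $L^1((0,T);L^1_{loc}(\Om))$. As a function of time, $f_1^\eta$ is absolutely continuous, and $f_2^\eta$ is the sum of an absolutely continuous and a nonincreasing function. The ordinary chain rule and the limit $\eta\to0$ prove the claim for test functions that vanish near $\partial\Om$.

Let $d$ be the distance to $\partial\Om$ and $\zeta_\eta=\min\{1,(d/\eta-1)_+\}$. As $\na v\cdot\na d$ has zero trace, Hardy's inequality shows that $\na v\cdot\na\zeta_\eta\to0$ in $L^2(Q_T)$. Since $F(f)\in L^2(Q_T)$, testing with $\zeta_\eta\varphi$ and letting $\eta\to0$ removes the restriction on $\varphi$.

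The equation for $|f_1^\eta-f_1^{\eta'}|$ shows that $(f_1^\eta)$ is a Cauchy family in $C([0,T];L^1_{loc}(\Om))$. Testing the equation for $f_1$ with $1-\zeta_\eta$ shows that $\io(1-\zeta_\eta)f_1\to0$ uniformly in time. Together these give the continuity of $f_1$.
\end{proof}

\section{The case of positive diffusion}\label{sec:eps}

In this section $(u,v)=(u_{\eps,\delta},v_{\eps,\delta})$ and
\[
w:=\tau v_t+v=\Delta v+u.
\]
For $\tau=0$ this is just $v$.

\subsection{Existence}

\begin{lemma}\label{lem:ex}
Every pair $(\eps,\delta)$ with $\delta>0$ is admissible.
\end{lemma}
\begin{proof}
A unique local classical solution exists, has $u>0$ for $t>0$, and can be continued as long as $u$ and $\na v$ stay bounded \cite{L15,W10}. If $\tau=0$, then $u_t\le\eps\Delta u-\na v\cdot\na u+\kappa u+u^2-\delta u^\theta$, and $u$ is bounded by comparison. If $\tau>0$, integrating the first equation bounds $u$ in $L^\theta(Q_T)$. Since $\theta>n+2$, the variation-of-constants formulae then bound first $\na v$ and then $u$, as in \cite[Section 2]{L15b}.
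\end{proof}

For $\beta\in C^1$ and real numbers $\xi\ge0$ and $w$ we put
\begin{align}\label{eq:S}
S_\beta(\xi,w)&:=\beta'(\xi)(\kappa\xi-\mu\xi^2)+\big(\xi\beta'(\xi)-\beta(\xi)\big)(\xi-w)\\
&\;=\xi\beta'(\xi)\big(\kappa-w+(1-\mu)\xi\big)+\beta(\xi)(w-\xi).\notag
\end{align}
If $\beta\in C^2$, classical solutions satisfy
\begin{equation}\label{eq:beta}
\beta(u)_t+\na\cdot(\beta(u)\na v)=S_\beta(u,w)+\eps\Delta\beta(u)-\eps\beta''(u)|\na u|^2-\delta\beta'(u)u^\theta .
\end{equation}

\subsection{Bounds independent of $\eps$}

\begin{lemma}\label{lem:bounds}
For each $T>0$ there is $C>0$ such that for all admissible pairs
\[
\sup_{t\le T}\io u\ln(1+u)+\int_0^T\!\!\io\Big(\eps\frac{|\na u|^2}{1+u}+(u^2+\delta u^\theta)\ln(1+u)+w^2\Big)+\int_0^T\|v\|_{W^{2,2}(\Om)}^2\le C.
\]
In particular, the functions $u^2$ are equi-integrable in $Q_T$, and $\eps\na u\to0$ and $\delta u^\theta\to0$ in $L^1(Q_T)$ as $(\eps,\delta)\to(0,0)$.
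\end{lemma}
\begin{proof}
Integrating the first equation gives $\mu\int_0^T\!\io u^2\le e^{\kappa T}\io u_0$. The $L^2$-theory of the second equation then bounds $v$ and $w$. For $\beta(\xi)=(1+\xi)\ln(1+\xi)-\xi$ we have $0\le\xi\beta'-\beta\le\xi$, so \eqref{eq:beta} yields
\[
\frac d{dt}\io\beta(u)+\eps\io\frac{|\na u|^2}{1+u}+\io(\mu u^2+\delta u^\theta)\ln(1+u)\le\io u|\Delta v|+\kappa\io u^2 .
\]
The right-hand side is bounded in $L^1(0,T)$, which proves the estimate. By the Cauchy--Schwarz inequality, $\|\eps\na u\|_{L^1(Q_T)}\le C\sqrt\eps$. Finally, $\|\delta u^\theta\|_{L^1(Q_T)}\le\delta L^\theta|Q_T|+C/\ln(1+L)$ for every $L>0$.
\end{proof}

\subsection{Compactness of the signal}

\begin{lemma}\label{lem:signal}
The functions $v$ form a relatively compact set in $L^2((0,T);W^{1,2}(\Om))$, and the functions $w$ form a relatively compact set in $L^{4/3}(Q_T)$.
\end{lemma}
\begin{proof}
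Write $u_t=\na\cdot G+g$ with $G=\eps\na u-u\na v$. Then $G\cdot\nu=0$ on $\partial\Om$, and by Lemma \ref{lem:bounds} both $G$ and $g$ are bounded in $L^1(Q_T)$. If $\tau=0$, then $\io v_t\varphi=\io u_tK\varphi$ and $\|K\varphi\|_{W^{1,\infty}(\Om)}\le C\|\varphi\|_\infty$, so $v_t$ is bounded in $L^1(Q_T)$. If $\tau>0$, it is bounded in $L^2(Q_T)$. The Aubin--Lions lemma \cite[Cor.~4]{Simon} gives the first claim, and for $\tau=0$ also the second.

Let $\tau>0$ and $E(t)=e^{t(\Delta-1)/\tau}$. Differentiating the variation-of-constants formula gives
\[
\tau v_t(t)=E(t)(\Delta v_0-v_0+u_0)+\int_0^tE(t-t')\,(\na\cdot G+g)(t')\,dt'.
\]
The estimate $\|\na E(t)\varphi\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty$ \cite[Lemma 1.3]{W10a} implies by duality that $\|E(t)\na\cdot G\|_1\le Ct^{-1/2}\|G\|_1$. Multiply the integrand by a smooth function of $t-t'$ with values in $[0,1]$ that vanishes for $t-t'\le\eta$ and equals one for $t-t'\ge2\eta$. This changes the integral by at most $C\sqrt\eta$ in $L^1(Q_T)$. The modified integral has a smooth kernel, so for fixed $\eta$ it is bounded in $C^1(\overline{Q_T})$. Hence the functions $v_t$, and with them the functions $w$, are relatively compact in $L^1(Q_T)$. Interpolation with the $L^2$-bound completes the proof.
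\end{proof}

\subsection{The main step: Oscillations do not develop}

\begin{lemma}\label{lem:osc}
Let $(\eps_j,\delta_j)\to(0,0)$ be admissible and $T>0$. Then $u_j:=u_{\eps_j,\delta_j}$ has a subsequence that converges in $L^2(Q_T)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:bounds} and \ref{lem:signal} we may assume that $u_j\rightharpoonup u$ in $L^2(Q_T)$, that $v_j\to v$ weakly in $L^2((0,T);W^{2,2}(\Om))$ and strongly in $L^2((0,T);W^{1,2}(\Om))$, and that $w_j\to w=\Delta v+u$ in $L^{4/3}(Q_T)$. We may also assume that $(u_j)$ generates a Young measure $(\pi_{x,t})$ on $[0,\infty)$. Write $\overline h=\int h(\xi)\,d\pi_{x,t}(\xi)$. Because $(u_j^2)$ is equi-integrable, $h(u_j)\rightharpoonup\overline h$ in $L^1(Q_T)$ for continuous $h$ of at most quadratic growth. With $\cT$ formed from the limit $v$, we obtain
\begin{equation}\label{eq:mean}
\cT u=\kappa u-\mu\overline{\xi^2}\qquad\text{with initial value }u_0 .
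\end{equation}
We have to show that $\pi_{x,t}$ is a Dirac mass almost everywhere.

\emph{Step 1: An inequality for the size of the oscillations.} Let $\beta(\xi)=\sqrt{1+\xi}$ and $S=S_\beta$. The function $S$ is the sum of a function of $\xi$ that grows like $\xi^{3/2}$ and of $w$ times a function of $\xi$ that grows like $\xi^{1/2}$. The latter function, evaluated at $u_j$, is bounded in $L^4(Q_T)$. Hence $S(u_j,w_j)\rightharpoonup\overline{S(\cdot,w)}$ in $L^1(Q_T)$. Since $\beta$ is concave, \eqref{eq:beta} gives in the limit $\cT\overline\beta\ge\overline{S(\cdot,w)}$. On the other hand, Lemma \ref{lem:chain} turns \eqref{eq:mean} into
\[
\cT\beta(u)=S(u,w)-\mu\beta'(u)\big(\overline{\xi^2}-u^2\big).
\]
The function $D:=\beta(u)-\overline\beta$ is nonnegative by Jensen's inequality. It has initial value $0$ and satisfies
\begin{equation}\label{eq:D1}
\cT D\le S(u,w)-\overline{S(\cdot,w)}-\mu\beta'(u)\big(\overline{\xi^2}-u^2\big).
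\end{equation}

We have $|\beta''(\xi)|=\frac14(1+\xi)^{-3/2}$, and differentiating \eqref{eq:S} shows that
\[
|\partial_\xi^2S(\xi,w)|\le C_1(1+\xi+|w|)\,|\beta''(\xi)|
\]
with $C_1=C_1(\kappa,\mu)$. Choose $L\ge1$ with $C_1L^{-1/2}\le\mu$, and put $g:=C_1\big(L(1+u)+|w|\big)\in L^2(Q_T)$. Distinguishing whether or not $1+\xi\le L(1+u)$, we find
\[
|\partial_\xi^2S(\xi,w)|\le g\,|\beta''(\xi)|+2\mu\beta'(u)\qquad\text{for all }\xi\ge0 .
\]
So at each point of $Q_T$ the function $\xi\mapsto S(\xi,w)-g\beta(\xi)+\mu\beta'(u)\xi^2$ is convex. Jensen's inequality for this function states that the right-hand side of \eqref{eq:D1} is at most $gD$. Thus
\begin{equation}\label{eq:D2}
\cT D\le gD\qquad\text{with initial value }0 .
\end{equation}

\emph{Step 2: $D$ vanishes where $u>0$.} Gronwall's lemma does not apply to \eqref{eq:D2}, because $g$ is unbounded. For $k\ge1$ and $\eta\in(0,1)$ let
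\[
\phi_k(u)=\frac{ku}{k+u},\qquad \ell_\eta(D)=\ln\frac{D+\eta}{\eta(D+1)} .
\]
These functions are increasing and bounded, have bounded derivatives and vanish at zero. Moreover, $0\le u\phi_k'\le\phi_k\le u$ and $0\le D\ell_\eta'\le1$. We apply Lemma \ref{lem:chain} to \eqref{eq:mean}, \eqref{eq:D2} and $F=\phi_k(u)\ell_\eta(D)$ and get
\[
\cT F\le\kappa F+u\,(g+|\Delta v|)+\|\ell_\eta\|_\infty\big(\phi_k(u)-u\phi_k'(u)\big)|\Delta v|
\]
with initial value $0$. As $k\to\infty$, the last term tends to zero in $L^1(Q_T)$ by dominated convergence. Therefore, for almost every $t<T$,
\[
\io u\,\ell_\eta(D)(\cdot,t)\le e^{\kappa T}\int_0^T\!\!\io u\,(g+|\Delta v|).
\]
The right-hand side is finite and independent of $\eta$, whereas $\ell_\eta(D)\to\infty$ as $\eta\to0$ wherever $D>0$. By Fatou's lemma, $uD=0$ almost everywhere.

Where $D=0$, the measure $\pi_{x,t}$ is a Dirac mass because $\beta$ is strictly concave. Where $u=0$, it is a Dirac mass because it lives on $[0,\infty)$ and has mean zero. Hence $u_j\to u$ in measure, and Vitali's theorem concludes the proof.
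\end{proof}

\section{The case without diffusion}\label{sec:lim}

\subsection{Which notion of solution?}

\begin{defn}\label{def:sol}
A \emph{weak solution} of \eqref{eq:lim} in $Q_T$ is a pair $(u,v)$ with
\[
0\le u\in L^2(Q_T),\qquad v\in L^2((0,T);W^{2,2}(\Om)),\qquad\tau v_t\in L^2(Q_T),
\]
such that $v$ satisfies the second equation of \eqref{eq:lim} and its boundary and initial conditions, and $\cT u=\kappa u-\mu u^2$ with initial value $u_0$. It is \emph{global} if this holds for every $T>0$.
\end{defn}

No entropy condition is imposed. By Lemma \ref{lem:chain}, every weak solution has $u\in C([0,T];L^1(\Om))$ and satisfies
\begin{equation}\label{eq:ren}
\cT\beta(u)=S_\beta(u,\tau v_t+v)\qquad\text{with initial value }\beta(u_0)
\end{equation}
for all $\beta\in C^1([0,\infty))$ with bounded derivative. If $\beta$ has finitely many corners, we smooth it on short intervals to the right of them. Then \eqref{eq:ren} remains true, with $\beta'$ the left derivative.

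\subsection{Global existence, approximation}

\begin{lemma}\label{lem:conv}
The limit $(u,v)$ found in Lemma \ref{lem:osc} is a weak solution of \eqref{eq:lim} in $Q_T$, and $u_j\to u$ in $C([0,T'];L^1(\Om))$ for every $T'<T$.
\end{lemma}
\begin{proof}
Since $\overline{\xi^2}=u^2$, the first claim is \eqref{eq:mean}. For $\varphi\in C^1(\Ombar)$ the derivatives of $t\mapsto\io u_j\varphi$ converge in $L^1(0,T)$, so these functions converge uniformly. The functions $u_j(\cdot,t)$ are equi-integrable by Lemma \ref{lem:bounds}. Hence $u_j(t_j)\rightharpoonup u(t)$ in $L^1(\Om)$ whenever $t_j\to t$.

Let again $\beta(\xi)=\sqrt{1+\xi}$. By \eqref{eq:beta}, the functions
\[
t\mapsto\io\beta(u_j(t))-\io\beta(u_0)-\int_0^t\!\!\io\big(S_\beta(u_j,w_j)-\delta_j\beta'(u_j)u_j^\theta\big)
\]
are nonnegative and nondecreasing. By Lemma \ref{lem:osc} and \eqref{eq:ren} they tend to zero in $L^1(0,T)$, hence uniformly on $[0,T']$. So $\io\beta(u_j(t_j))\to\io\beta(u(t))$ if $[0,T']\ni t_j\to t$. With $u_j=u_j(t_j)$ and $u=u(t)$ it follows that
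\[
\io\frac{(\beta(u_j)-\beta(u))^2}{2\beta(u)}=\io\big(\beta(u)+\beta'(u)(u_j-u)-\beta(u_j)\big)\to0 .
\]
Thus $u_j(t_j)\to u(t)$ in measure, and by equi-integrability in $L^1(\Om)$.
\end{proof}

\subsection{$L^p$-bounds and the defect measure}

From here on $\tau=0$, so that $w=v=Ku\ge0$. Unless stated otherwise, $\mu\in(0,1)$ and $1-\mu=\frac1p$.

\begin{lemma}\label{lem:Lp}
Let $u$ be a weak solution of \eqref{eq:lim} in $Q_T$, or let $u=u_{\eps,\delta}$. Then $u$ is bounded in $L^\infty((0,T);L^p(\Om))$ and in $L^r(Q_T)$ for each $r<p+1$, and $u^p(1+v+|\na v|)$ is bounded in $L^\rho(Q_T)$ for some $\rho>1$. The bounds do not depend on $\eps$ or $\delta$.
\end{lemma}
\begin{proof}
Let $q\in(1,p]$. Let $\beta(\xi)=\xi^q$ for $\xi\le\lambda$, continued by its tangent for $\xi>\lambda$. Then $\beta\le\xi\beta'\le q\beta$, so $0\le\xi\beta'-\beta\le(1-\frac1q)\xi\beta'$. By \eqref{eq:S},
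\[
S_\beta(u,v)\le q\kappa\beta(u)-\Big(\frac1q-\frac1p\Big)u^2\beta'(u).
\]
From \eqref{eq:ren}, Gronwall's lemma and the limit $\lambda\to\infty$ we get
\[
\io u^q(t)+\Big(1-\frac qp\Big)\int_0^t\!\!\io u^{q+1}\le e^{q\kappa t}\io u_0^q .
\]
For $u_{\eps,\delta}$ the same follows from \eqref{eq:beta} with $\beta(\xi)=\xi^q$. The last claim follows from Lemma \ref{lem:gain} for some $q<p$ with $q+\frac1{n+1}>p$.
\end{proof}

For a global weak solution we can now define a distribution $\cE$ by
\begin{equation}\label{eq:E}
\langle\cE,\varphi\rangle:=\io u_0^p\varphi(\cdot,0)+\int_0^\infty\!\!\io u^p\Big(\varphi_t+\na v\cdot\na\varphi+\big(p\kappa-(p-1)v\big)\varphi\Big)
\end{equation}
for $\varphi\in C_c^\infty(\Ombar\times[0,\infty))$. It vanishes for bounded solutions, because for $\beta(\xi)=\xi^p$ the terms of order $u^{p+1}$ in $S_\beta$ cancel.

\begin{lemma}\label{lem:E}
$\cE$ is a nonnegative Radon measure, and as $\lambda\to\infty$
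\[
\lambda^pu\,\one_{\{u>\lambda\}}\wsto\cE\qquad\text{and}\qquad\lambda^{p+1}\one_{\{u>\lambda\}}\wsto\frac p{p+1}\,\cE .
\]
\end{lemma}
\begin{proof}
For $\beta(\xi)=\min\{\xi,\lambda\}^p$, equation \eqref{eq:ren} reads
\[
\cT\min\{u,\lambda\}^p=u^p\big(p\kappa-(p-1)v\big)\one_{\{u\le\lambda\}}+\lambda^pv\one_{\{u>\lambda\}}-\lambda^pu\one_{\{u>\lambda\}} .
\]
By Lemma \ref{lem:Lp} and dominated convergence we can let $\lambda\to\infty$ in all terms but the last. So the last one converges too, which gives the first limit and $\cE\ge0$. The second limit follows from the first and the identity
\[
\one_{\{u>\lambda\}}=\frac u\lambda\one_{\{u>\lambda\}}-\int_\lambda^\infty\frac u{\sigma^2}\one_{\{u>\sigma\}}\,d\sigma .\qedhere
\]
\end{proof}

\subsection{No defect, no blow-up}

If $u\in L^{q+1}(\Om\times I)$ for some $q>1$ and $v$ is bounded there, then \eqref{eq:ren} extends to $\beta(\xi)=\xi^q$ by truncation. In this case $Y:=\io u^q$ is absolutely continuous on $I$, and for any $\mu>0$
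\begin{equation}\label{eq:Y}
Y'=(q-1-q\mu)\io u^{q+1}+q\kappa Y-(q-1)\io u^qv .
\end{equation}
Note that $q-1-q\mu=\frac qp-1$ if $\mu<1$. The next inequality is the one behind the blow-up results of \cite{W14,L15}.

\begin{lemma}\label{lem:Y}
For $q>p$ there are $c,C>0$ such that, on every time interval on which $u$ is bounded,
\begin{equation}\label{eq:Yineq}
Y'\ge cY^{1+\frac1q}+q\kappa Y-C\Big(\io u\Big)^{q+1}.
\end{equation}
Consequently, there is $C(q)>0$ such that $T_*<\infty$ if $\|u_0\|_q>C(q)\max\{\frac1{|\Om|}\io u_0,\frac\kappa\mu\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:K} and Young's inequality, $\io u^qv\le\eta\io u^{q+1}+C_\eta(\io u)^{q+1}$ for every $\eta>0$. Insert this into \eqref{eq:Y} and use H\"older's inequality. Since $\io u\le\max\{\io u_0,\kappa|\Om|/\mu\}$, a solution of \eqref{eq:Yineq} with $Y(0)$ as large as stated cannot exist for all times.
\end{proof}

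We now show that a solution can only become unbounded by producing a defect.

\begin{lemma}\label{lem:reg}
If $\cE(\Ombar\times(t_1,t_2))=0$, then $u$ is bounded in $\Om\times(t_1,t_3)$ for every $t_3<t_2$.
\end{lemma}
\begin{proof}
For $q>p$ let $\beta_\lambda(\xi)=\min\{\xi^q,\lambda^{q-p}\xi^p\}$. For $\Lambda>\lambda$ and $\beta(\xi)=\beta_\lambda(\min\{\xi,\Lambda\})$ we compute
\[
S_\beta(u,v)\ge\Big(\frac qp-1\Big)u^{q+1}\one_{\{u\le\lambda\}}-q\beta_\lambda(u)v-\lambda^{q-p}\Lambda^pu\one_{\{u>\Lambda\}}.
\]
As $\Lambda\to\infty$, the last term converges to $-\lambda^{q-p}\cE$ by Lemma \ref{lem:E}. Hence, for almost all $t<t'$ in $(t_1,t_2)$,
\begin{equation}\label{eq:back}
\io\beta_\lambda(u(t))+\Big(\frac qp-1\Big)\int_t^{t'}\!\!\io u^{q+1}\one_{\{u\le\lambda\}}\le\io u^q(t')+q\int_{t_1}^{t'}\!\!\io u^qv .
\end{equation}

Call an exponent $q>1$ good if $u\in L^\infty((t_1,t');L^q(\Om))\cap L^{q+1}(\Om\times(t_1,t'))$ for all $t'<t_2$. By Lemma \ref{lem:Lp} every $q<p$ is good. Suppose that $q_0$ is good and $q=q_0+\frac1{n+1}>p$. By Lemma \ref{lem:gain}, and because $q<q_0+1$, the right-hand side of \eqref{eq:back} is finite for almost every $t'$. Letting $\lambda\to\infty$ shows that $q$ is good. So there are arbitrarily large good exponents.

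Fix $t'\in(t_3,t_2)$. By Lemma \ref{lem:K}, $v$ is bounded in $\Om\times(t_1,t')$ by some $V>0$. For $q\ge2p$, it follows from \eqref{eq:Y} and H\"older's inequality that $y=(Y/|\Om|)^{1/q}$ satisfies
\[
y'\ge\frac{y^2}{2p}-Vy .
\]
If $y(t)>4pV$, then $y'\ge y^2/(4p)$ on $(t,t')$. As $y$ stays finite there, $y(t)\le4p/(t'-t)$. Thus $y\le4p\max\{V,(t'-t_3)^{-1}\}$ on $(t_1,t_3)$, and we let $q\to\infty$.
\end{proof}

\subsection{Radial solutions}\label{sec:radial}

In this subsection and the next we work under the hypotheses of Theorem \ref{thm:radial}, with $\Om=B_R(0)$. The condition on $\mu$ is equivalent to $p+1>\frac n2$, and we fix $r$ with $\max\{1,\frac n2\}<r<p+1$. We regard radial functions as functions of $s=|x|^n\in[0,\sbar]$, where $\sbar=R^n$. Then $dx$ is a constant multiple of $ds$, and
\begin{equation}\label{eq:b}
\cT f=f_t+(fb)_s,\qquad b:=n^2s^{2-\frac2n}v_s=\int_0^s(v-u)\,ds' .
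\end{equation}
Lemma \ref{lem:K} and H\"older's inequality give $|b|\le C\|u\|_r\,s^{1-1/r}$. Since $r>\frac n2$, for almost every $t$ the function $v(\cdot,t)$ is continuous and
\begin{equation}\label{eq:V}
1+\|v\|_\infty+\int_0^{\sbar}|v_s|\,ds+\int_0^{\sbar}\big(1+s^{\frac2n-1}\big)u\,ds\le V(t):=C\big(1+\|u(t)\|_r\big).
\end{equation}
By Lemma \ref{lem:Lp}, $V\in L^1(0,T)$.

\begin{lemma}\label{lem:lagr}
Let $(u,v)$ be a radial weak solution in $Q_T$. There are continuous functions $X$ and $A\ge0$ of $(t,a)\in[0,T]\times[0,\sbar]$ such that, with
\[
Z=1-\frac{u_0(a)}p\int_0^te^{\kappa t'-A(t',a)}dt',\qquad J=e^AZ_+^p,\qquad m=u_0(a)\,e^{\kappa t-\mu A}J^\mu,
\]
we have
\begin{equation}\label{eq:lagr}
X(t,a)=\int_0^aJ\,da',\quad X(t,\sbar)=\sbar,\quad A(t,a)=\int_0^tv(X(t',a),t')\,dt',\quad J_t=v(X,t)J-m .
\end{equation}
For every $t$ and almost every $a$ with $Z(t,a)>0$,
\begin{equation}\label{eq:U}
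u(X(t,a),t)=\frac mJ=\frac{u_0(a)\,e^{\kappa t-A}}Z .
\end{equation}
In particular, $X(t,\cdot)$ pushes $J\,da$ forward to $ds$, and $m\,da$ to $u(\cdot,t)\,ds$.
\end{lemma}
\begin{proof}
The velocity $b$ is bounded, continuous in $s$ and zero at both end points, and $b_s\le V(t)$. So $X_t=b(X,t)$, $X(0,a)=a$ has a unique solution for $t\geq0$. The map $X(t,\cdot)$ is nondecreasing and Lipschitz and fixes the end points. Define $A$ by \eqref{eq:lagr}; it is continuous by dominated convergence. Let $\tilde J=X_a$ and $U=u(X,t)$. The function $U$ is defined almost everywhere on $\{\tilde J>0\}$.

Let $\beta(\xi)=1$ or $\beta(\xi)=\frac\xi{1+\xi}$, and test \eqref{eq:ren} with $\varphi=\min\{1,(X(t,a)+h-s)_+/h\}$. We have
\[
\int_0^{\sbar}|\beta(u)(\varphi_t+b\varphi_s)|\,ds\le\int_{\{X<s<X+h\}}|v-u|\,ds,
\]
which tends to zero in $L^1(0,T)$ as $h\to0$. Hence, for all $t$ and $a$,
\[
\int_0^{X(t,a)}\beta(u(t))\,ds=\int_0^a\beta(u_0)\,ds+\int_0^t\!\int_0^{X(t',a)}S_\beta(u,v)\,ds\,dt' .
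\]
We substitute $s=X$ and differentiate in $a$. Put $B=\frac U{1+U}$. For almost every $a$ the functions $\tilde J$ and $B\tilde J$ then have absolutely continuous representatives in $t$, with
\[
\tilde J_t=(v-U)\tilde J,\qquad (B\tilde J)_t=\Big(B(1-B)(\kappa-v)+\frac{B^2}p+B(v-U)\Big)\tilde J,
\]
where $v=v(X,t)$. For each fixed $t$ they agree with these representatives for almost every $a$.

As long as $\tilde J>0$, we get $B_t=B(1-B)(\kappa-v)+B^2/p$. The solution of this equation is $B=G/(G+Z)$ with $G=u_0e^{\kappa t-A}$. Since $B\le1$, and since $Z$ is strictly decreasing if $u_0(a)>0$, we must have $Z>0$ during this time. Thus $U=G/Z=-pZ_t/Z$, and therefore $\tilde J=e^AZ^p$. So $\tilde J$ first vanishes when $Z$ does, and it stays zero afterwards because $\tilde J_t\le V\tilde J$. This proves $\tilde J=J$. The remaining formulae follow from $p\mu=p-1$.
\end{proof}

So the cells with label $a$ reach infinite density at the moment when $Z=0$. At that moment their mass $m=u_0e^{\kappa t}Z_+^{p-1}$ has just been used up.

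\begin{lemma}\label{lem:perm}
A radial global weak solution satisfies $u(\cdot,t)\notin L^\infty(\Om)$ for every $t\ge T_*$.
\end{lemma}
\begin{proof}
The function $Z$ is continuous and nonincreasing in $t$. Let $T_0\in(0,\infty]$ be the first time at which $\min_aZ\le0$. By \eqref{eq:U}, $u$ is bounded in $Q_T$ for $T<T_0$.

Let $t\ge T_0$. Since $\int_0^{\sbar}J\,da=\sbar$, we have $\min_aZ\le0<\max_aZ$. For every $\eta\in(0,\frac12)$ the set $\{a:0<Z(t,a)<\eta\}$ is therefore nonempty and open, and its image under $X(t,\cdot)$ has positive measure. On this set $u_0\ge c(t)>0$ by the definition of $Z$. So \eqref{eq:U} gives $u(X,t)\ge c(t)/\eta$ there. Hence $u(\cdot,t)$ is unbounded, and $T_0=T_*$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:uniq}
Under the hypotheses of Theorem \ref{thm:radial}, problem \eqref{eq:lim} has at most one radial weak solution in $Q_T$.
\end{lemma}
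\begin{proof}
Let two solutions be given. We mark the quantities of Lemma \ref{lem:lagr} by $i=1,2$ and let $V$ be the sum of the two functions in \eqref{eq:V}. All of $A_i$, $J_i$, $m_i$ are bounded. Put
\[
J_*=\min\{J_1,J_2\},\quad d=|J_1-J_2|,\quad \alpha=|A_1-A_2|,\quad \sigma=|v_1(X_1,t)-v_2(X_2,t)|,
\]
and $\varrho(t)=\max_a|X_1-X_2|$. Then $\varrho\le\int d\,da$.

\emph{Step 1: An estimate for each label.} We have $m_i=g_iJ_i^\mu$ with $cu_0\le g_i\le Cu_0$ and $|g_1-g_2|\le Cu_0\alpha$. Hence
\begin{equation}\label{eq:dm}
|m_1-m_2|\le Cu_0\big(|J_1^\mu-J_2^\mu|+\alpha J_*^\mu\big),
\end{equation}
and \eqref{eq:lagr} yields
\begin{align*}
d_t&\le Vd+\sigma J_*-cu_0|J_1^\mu-J_2^\mu|+Cu_0\alpha J_*^\mu,\\
(\alpha J_*)_t&\le V\alpha J_*+\sigma J_*-cu_0\alpha J_*^\mu .
\end{align*}
For a sufficiently large constant $C_1\geq1$, the function $N=d+C_1\alpha J_*$ therefore satisfies
\[
N_t+c\,|m_1-m_2|\le VN+C\sigma J_* .
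\]

\emph{Step 2: A weight.} The term with $\sigma$ is of the same order as the dissipative term. To make it smaller we give more weight to labels that are about to disappear. For $\eta\in(0,1)$ let
\[
\omega=\eta+(1-J_*/\eta)_+\in[\eta,2],\qquad \cN(t)=\int_0^{\sbar}\omega N\,da .
\]
Since $\partial_tJ_*\ge-C$, we have $\omega_t\le C_\eta\omega$. Where $J_*<\frac\eta2$, we have $\omega\ge\frac12$. Where $J_*\ge\frac\eta2$, estimate \eqref{eq:dm} gives $|m_1-m_2|\le C_\eta N$. So $|m_1-m_2|\le2\omega|m_1-m_2|+C_\eta\omega N$ everywhere, and
\begin{equation}\label{eq:N}
\cN'+c\int|m_1-m_2|\,da\le C_\eta V\cN+C\int\omega J_*\sigma\,da,
\end{equation}
where $c$ and $C$ do not depend on $\eta$.

\emph{Step 3: The signal.} We use $\sigma\le|v_1(X_1)-v_1(X_2)|+|(v_1-v_2)(X_2)|$. As $\omega J_*\le2J_1$, the first part contributes at most
\[
2\int_0^{\sbar}\!\int_{\{|s'-s|\le\varrho\}}|\partial_sv_1(s')|\,ds'\,ds\le4V\varrho .
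\]
For the second part, let $f\,ds$ be the image of $\omega J_*\,da$ under $X_2$. Then $0\le f\le2$ and $\int f\,ds\le2\eta\sbar$. Let $\psi=K\big(f\operatorname{sgn}(v_1-v_2)\big)$. Lemma \ref{lem:K} and $r>\frac n2$ give $\|\psi\|_\infty\le C\|f\|_r\le C\eta^{1/r}$. The analogue of \eqref{eq:b} for $\psi$ gives $|\psi_s|\le Cs^{\frac2n-1}$, so that
\[
|\psi(X_1)-\psi(X_2)|\le C\big|X_1^{2/n}-X_2^{2/n}\big|\le C\varrho\big(1+X_1^{\frac2n-1}\big).
\]
Using the symmetry of $K$ and \eqref{eq:V}, we find
\begin{align*}
\int\omega J_*|(v_1-v_2)(X_2)|\,da&=\int\psi\,(u_1-u_2)\,ds=\int\big(\psi(X_1)m_1-\psi(X_2)m_2\big)\,da\\
&\le C\eta^{1/r}\int|m_1-m_2|\,da+CV\varrho .
\end{align*}

We insert both estimates into \eqref{eq:N} and fix $\eta$ so small that the term with $\eta^{1/r}$ is absorbed. Since $\varrho\le\cN/\eta$, this leaves $\cN'\le CV\cN$ with $\cN(0)=0$. Hence $\cN\equiv0$. Thus $X_1=X_2$ and, by \eqref{eq:dm}, $m_1=m_2$. This means $u_1=u_2$.
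\end{proof}

\subsection{Vacuum}

Here we return to general domains and allow any $\mu>0$.

\begin{lemma}\label{lem:vac}
Let $u_0$ vanish on a set of positive measure. Then every global weak solution satisfies $\io u(\cdot,t)>0$ for all $t\geq0$, and $\io u(\cdot,t)\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Use \eqref{eq:ren} with $\beta(\xi)=\frac\eta{\eta+\xi}$. As $\eta\to0$, we have $\beta\to\one_{\{0\}}$ and $\xi\beta'\to0$ boundedly. Thus
\[
|\{u(t)=0\}|=|\{u_0=0\}|+\int_0^t\!\!\int_{\{u=0\}}v .
\]
So the measure of the empty region is nondecreasing, and Lemma \ref{lem:K} gives
\[
c\,|\{u_0=0\}|\int_0^\infty\!\!\io u\le|\Om|.
\]
Since $\frac d{dt}\io u\le\kappa\io u$, we conclude that $\io u(t)\le e^\kappa\int_{t-1}^t\io u\to0$.

Given $T>0$, let $y>0$ solve $y'=y(\kappa+2y)$, with $y(0)$ so small that $y$ exists on $[0,T]$. Let $h\geq0$ be smooth and nonincreasing, with $h=1$ on $[0,1]$ and $h=0$ on $[2,\infty)$. We apply Lemma \ref{lem:chain} to $f=u/y$ and $F=fh(f)$ and obtain
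\[
\cT F=-(\mu u+2y)F+f^2h'(f)\big((1-\mu)u-v-2y\big)\ge-2(\mu+1)yF,
\]
because $u\le2y$ wherever $h(f)$ or $h'(f)$ is nonzero. The continuous function $u_0$ takes values in $(0,y(0))$, so $\io F>0$ at $t=0$. Hence $\io F>0$ at $t=T$, and $u(\cdot,T)\not\equiv0$.
\end{proof}

\section{Population densities after blow-up}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Apply Lemmas \ref{lem:osc} and \ref{lem:conv} for $T=1,2,\dots$ and take a diagonal subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Part (i) is Lemma \ref{lem:E}. In (ii), one direction is Lemma \ref{lem:reg} and the other follows from (i). If $T>T_*$, then $\cE(\Ombar\times(0,T))>0$ by (ii). For all but countably many $T$ we have $\cE(\Ombar\times\{T\})=0$. Then (i) gives \eqref{eq:tail} with $c_T=\frac p{p+1}\cE(\Ombar\times[0,T])$, since $p+1=\frac{2-\mu}{1-\mu}$.

For (iii), denote the expression on the left by $\cE_j$. By \eqref{eq:beta} with $\beta(\xi)=\xi^p$, the integral $\int_0^\infty\!\io\cE_j\varphi$ equals the right-hand side of \eqref{eq:E} for $(u_j,v_j)$, minus $\eps_j\int_0^\infty\!\io\na u_j^p\cdot\na\varphi$. Taking $\varphi$ independent of $x$ and using Lemma \ref{lem:Lp}, we see that $\cE_j$ is bounded in $L^1(Q_T)$ for each $T$. Hence
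\[
\eps_j\int_0^T\!\!\io|\na u_j^p|\le C\Big(\int_0^T\!\!\io\cE_j\Big)^{1/2}\Big(\eps_j\int_0^T\!\!\io u_j^p\Big)^{1/2}\to0 .
\]
The other terms converge to those of \eqref{eq:E}, by Theorem \ref{thm:limit}, Lemma \ref{lem:Lp} and Vitali's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
The classical solutions are unique and therefore radial, and so are their limits. Theorem \ref{thm:limit} and Lemma \ref{lem:uniq} give existence, uniqueness and the convergence of the whole family. Lemma \ref{lem:perm} gives the unboundedness of $u(\cdot,t)$.

If the last claim were false, there would be $M>0$, admissible $(\eps_j,\delta_j)\to(0,0)$ and $t_j\to t$ in $[T_*,T]$ with $u_{\eps_j,\delta_j}(\cdot,t_j)\le M$. These functions converge to $u(\cdot,t)$ in $L^1(\Om)$. So $u(\cdot,t)\le M$, in contradiction to Lemma \ref{lem:perm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vacuum}]
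The decay of the mass is Lemma \ref{lem:vac}. That lemma also shows that $Y=\io u^q$ is positive at all times.

Let $\mu\le1$, and suppose that $u_{\eps_j,\delta_j}\le M$ in $\Om\times(t_0,\infty)$ along some sequence. By Theorem \ref{thm:limit}, some global weak solution obeys the same bound. Its mass tends to zero, so $\|v(t)\|_\infty\le C\|u(t)\|_{n+1}\to0$. Choose $q>1$ with $q\kappa\ge M+2$. Since $q-1-q\mu\ge-1$, equation \eqref{eq:Y} gives $Y'\ge Y$ for large $t$. This contradicts $Y\le M^q|\Om|$.

Let $\mu<1$, and suppose that $\cE(\Ombar\times(t_0,\infty))=0$. By Lemma \ref{lem:reg}, $u$ is bounded in $\Om\times(t_0,T)$ for every $T$, so \eqref{eq:Yineq} holds on $(t_0,\infty)$ for $q=2p$. Now $(\io u)^{q+1}\le CY\io u$ and $\io u\to0$, so for large $t$ the last term of \eqref{eq:Yineq} is absorbed by $q\kappa Y$. Hence $Y'\ge cY^{1+1/q}$ for large $t$, which is impossible for a positive function that exists for all times. Therefore $\cE(\Ombar\times(t_0,\infty))>0$, and $T_*<\infty$ by Theorem \ref{thm:law}(ii).
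\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BJ} D.~Bresch, P.-E.~Jabin. Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor. \emph{Ann. of Math.} 188 (2018), 577--684.
\bibitem{BC} A.~Bressan, A.~Constantin. Global solutions of the Hunter--Saxton equation. \emph{SIAM J. Math. Anal.} 37 (2005), 996--1026.
\bibitem{CDL} G.~Crippa, C.~De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616 (2008), 15--46.
\bibitem{Daf} C.~M.~Dafermos. Generalized characteristics and the Hunter--Saxton equation. \emph{J. Hyperbolic Differ. Equ.} 8 (2011), 159--168.
\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{DR} J.~Duchon, R.~Robert. Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations. \emph{Nonlinearity} 13 (2000), 249--255.
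\bibitem{Fuest} M.~Fuest. Approaching optimality in blow-up results for Keller--Segel systems with logistic-type dampening. \emph{NoDEA} 28 (2021), Paper 16.
\bibitem{HV} M.~A.~Herrero, J.~J.~L.~Vel\'azquez. A blow-up mechanism for a chemotaxis model. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997), 633--683.
\bibitem{JL} W.~J\"ager, S.~Luckhaus. On explosions of solutions to a system of partial differential equations modelling chemotaxis. \emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.
\bibitem{Jiang} J.~Jiang. An explicit logistic damping criterion for boundedness in a fully parabolic Keller--Segel system. arXiv:2608.03869.
\bibitem{KSt} K.~Kang, A.~Stevens. Blowup and global solutions in a chemotaxis-growth system. \emph{Nonlinear Anal.} 135 (2016), 57--72.
\bibitem{KS} E.~F.~Keller, L.~A.~Segel. Initiation of slime mold aggregation viewed as an instability. \emph{J. Theoret. Biol.} 26 (1970), 399--415.
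\bibitem{L15} J.~Lankeit. Chemotaxis can prevent thresholds on population density. \emph{Discrete Contin. Dyn. Syst. Ser. B} 20 (2015), 1499--1527.
\bibitem{L15b} J.~Lankeit. Eventual smoothness and asymptotics in a three-dimensional chemotaxis system with logistic source. \emph{J. Differential Equations} 258 (2015), 1158--1191.
\bibitem{Lions} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.
\bibitem{LWZ} J.~Liu, Y.~Wang, T.~Zhou. Finite time blowup for Keller--Segel equation with logistic damping in three dimensions. arXiv:2504.12231.
\bibitem{OTYM} K.~Osaki, T.~Tsujikawa, A.~Yagi, M.~Mimura. Exponential attractor for a chemotaxis-growth system of equations. \emph{Nonlinear Anal.} 51 (2002), 119--144.
\bibitem{PH} K.~J.~Painter, T.~Hillen. Spatio-temporal chaos in a chemotaxis model. \emph{Physica D} 240 (2011), 363--375.
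\bibitem{PD} B.~Perthame, A.-L.~Dalibard. Existence of solutions of the hyperbolic Keller--Segel model. \emph{Trans. Amer. Math. Soc.} 361 (2009), 2319--2335.
\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.
\bibitem{TW} J.~I.~Tello, M.~Winkler. A chemotaxis system with logistic source. \emph{Comm. Partial Differential Equations} 32 (2007), 849--877.
\bibitem{W10a} M.~Winkler. Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model. \emph{J. Differential Equations} 248 (2010), 2889--2905.
\bibitem{W10} M.~Winkler. Boundedness in the higher-dimensional parabolic-parabolic chemotaxis system with logistic source. \emph{Comm. Partial Differential Equations} 35 (2010), 1516--1537.
\bibitem{W13} M.~Winkler. Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system. \emph{J. Math. Pures Appl.} 100 (2013), 748--767.
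\bibitem{W14} M.~Winkler. How far can chemotactic cross-diffusion enforce exceeding carrying capacities? \emph{J. Nonlinear Sci.} 24 (2014), 809--855.
\bibitem{W17} M.~Winkler. Emergence of large population densities despite logistic growth restrictions in fully parabolic chemotaxis systems. \emph{Discrete Contin. Dyn. Syst. Ser. B} 22 (2017), 2777--2793.
\bibitem{XZ} Z.~Xin, P.~Zhang. On the weak solutions to a shallow water equation. \emph{Comm. Pure Appl. Math.} 53 (2000), 1411--1433.
\bibitem{ZZ} P.~Zhang, Y.~Zheng. Existence and uniqueness of solutions of an asymptotic equation arising from a variational wave equation with general data. \emph{Arch. Ration. Mech. Anal.} 155 (2000), 49--83.
\end{thebibliography}
}

\end{document}
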